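# A short proof of the Bobok–Bruin linearization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobok and Bruin proved that a recurrent, locally eventually onto, countably Markov interval map is conjugate to a map of constant slope $e^{h}$, where $h$ is its entropy. We give a direct proof that counts how often the iterates cross a fixed interval. It uses no eigenvector and no theory of infinite matrices, and it proves a stronger statement that has no Markov hypothesis. The same argument gives their four theorems on window perturbations.

## 1. Introduction

Let $I=[0,1]$. An *interval* means a set $J=[x,y]\subset I$ with $x<y$, and $J^\circ=(x,y)$. Maps $T:I\to I$ are continuous, and $h(T)$ denotes topological entropy.

The map $T$ is *leo* (locally eventually onto) if every interval is mapped onto $I$ by some iterate. A leo map is topologically mixing, and a mixing map is constant on no interval. The map $T$ is *linearizable* if it is conjugate to a map $S:I\to I$ with $|S'|=e^{h(T)}$ outside a countable set.

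Following [BB], a *Markov partition* is a countable family $\mathcal P$ of intervals with the following properties.

- The intervals have disjoint interiors and cover all but countably many points of $I$.
- Each $i\in\mathcal P$ splits into finitely many *laps*, the maximal subintervals of $i$ on which $T$ is monotone.
- If the image of a lap meets $j^\circ$, where $j\in\mathcal P$, then it contains $j$.

The transition graph has one edge $i\to j$ for each lap of $i$ whose image contains $j$. Let $m_{ij}(n)$ be the number of paths of length $n$ from $i$ to $j$. The map is *recurrent* if, for some $j$, the series $\sum_n m_{jj}(n)z^n$ diverges at its radius of convergence. The class $\mathcal{CPMM}$ consists of the mixing maps of finite entropy that have a countably infinite Markov partition.

The fundamental result of [BB] is the following counterpart of Parry's theorem [Par] on maps with finitely many laps.

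**Theorem 1** (Bobok–Bruin [BB, Theorem 7]). *If $T\in\mathcal{CPMM}$ is leo and recurrent, then $T$ is linearizable.*

### Previous proofs

The proof in [BB] combines three results.

1. Vere-Jones's theorem [VJ] gives a positive eigenvector of the transition matrix at its Perron value. The leo property makes it summable.
2. Bobok's theorem [B, Theorem 2.5] turns a summable eigenvector into a conjugacy. It is extended in [BB, Theorem 3] to partitions with several laps per element.
3. The Perron value equals $e^{h(T)}$ [BB, Proposition 8]. This is derived from Gurevich's theorem and the approximation of entropy on minimal subsystems.

Misiurewicz and Roth [MR] and Bobok and Roth [BR] extend the second result, and Bartoš et al. [BBPRV] carry it and Theorem 1 over to tame graphs. Each of these proofs starts from a (sub)eigenvector, assigns lengths to the cylinders of the refined partitions, and proves continuity by a case analysis. Roth's account of Theorem 1 in [R] also uses the three results above. I know of no proof that avoids the eigenvector.

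### What is new

We use none of the three results. A *crossing* of $K=[a,b]$ by a map $f$ is an interval whose endpoints are mapped onto $\{a,b\}$ and whose interior is mapped into $(a,b)$. For fixed $T$ and $K$, put
$$c_n(J)=\#\{\text{crossings of $K$ by $T^n$ contained in }J\},\qquad G_z(J)=\sum_{n\ge0}c_n(J)z^n .$$
Let $R$ be the radius of convergence of $G_z(K)$.

**Theorem 2.** *Let $T$ be any leo map, and suppose that $G_R(K)=\infty$ for some interval $K$. Then $\lambda=1/R$ equals $e^{h(T)}$. Moreover, $T$ is conjugate to a $\lambda$-Lipschitz map that is affine with slope $\pm\lambda$ on every interval on which it is monotone.*

Section 2 proves Theorem 2. Theorem 1 follows in Section 3, because $c_n(j)=m_{jj}(n)$ when $K=j$. Section 4 is not needed for Theorem 1. It derives the remaining main results of [BB], its Theorems 8–11.

Normalizing a divergent series is the idea of Milnor and Thurston [MT] and of Patterson [Pat]. Milnor and Thurston count laps, which here may be infinite in number. Crossings are always finite in number, and their series diverges precisely when the map is recurrent. The same divergence rules out jumps of the limit function, as it rules out atoms in Patterson–Sullivan theory. Pulling back jumps also appears in [MR], and [BR] uses a convergent series of variations to build Lipschitz conjugacies.

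We use Helly's selection theorem: a uniformly bounded sequence of nondecreasing functions on $I$ has a pointwise convergent subsequence. We also use two textbook entropy bounds [ALM, Chapter 4].

- **(E1)** A $\lambda$-Lipschitz map of $I$, with $\lambda\ge1$, has entropy at most $\log\lambda$. Indeed, the points of an $(n,\varepsilon)$-separated set are at least $\varepsilon\lambda^{-n}$ apart.
- **(E2)** If $K$ contains $s$ intervals with disjoint interiors, each mapped onto $K$ by $T^n$, then $s\le e^{nh(T)}$.

## 2. Proof of Theorem 2

Distinct crossings of $K$ by $f$ have disjoint interiors, so by uniform continuity there are finitely many. If $f(J)\supset K$, then $J$ contains a crossing: take a preimage of $a$ and a preimage of $b$ in $J$ at minimal distance.

A crossing by $T^r$ of a crossing of $K$ by $T^n$ is a crossing of $K$ by $T^{n+r}$. Hence
$$c_n(T^rJ)\le c_{n+r}(J),\quad\text{with equality if $T^r$ is monotone on }J. \tag{1}$$
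At most one crossing has a given point $x$ in its interior. Hence, for $x<y$,
$$0\le c_n([0,y])-c_n([0,x])-c_n([x,y])\le1. \tag{2}$$

Choose $r$ such that $T^r$ maps each half of $K$ onto $I$. By (1),
$$c_{n+r}(K)\ge 2c_n(I)\ge 2c_n(K).$$
Thus $R<1$ and $G_z(I)\le z^{-r}G_z(K)$. Since $G_R(K)=\infty$, we also have $R>0$, and $G_z(K)\to\infty$ as $z\uparrow R$.

**Step 1: the new coordinate.** For $R/2<z<R$, the functions $x\mapsto G_z([0,x])/G_z(K)$ are nondecreasing and uniformly bounded. By Helly's theorem, the limit
$$\psi(x)=\lim\frac{G_z([0,x])}{G_z(K)}$$
exists for every $x$ along some sequence $z\uparrow R$.

For $J=[x,y]$, put $\ell(J)=\psi(y)-\psi(x)$. The errors in (2) contribute at most $1/(1-R)$ to the numerator, while the denominator tends to infinity. Therefore
$$\ell(J)=\lim\frac{G_z(J)}{G_z(K)},\qquad\text{and in particular }\ell(K)=1.$$

By (1), $zG_z(TJ)\le G_z(J)-c_0(J)$, with equality if $T$ is monotone on $J$. Dividing by $G_z(K)$ and passing to the limit gives $\ell(TJ)\le\lambda\ell(J)$, with equality in the monotone case. Consequently
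$$|\psi(Tx)-\psi(Ty)|\le\lambda|\psi(x)-\psi(y)|,\quad\text{with equality if $T$ is monotone on }[x,y]. \tag{3}$$
Every interval $J$ has an iterate $T^nJ\supset K$, and then $\ell(J)\ge\lambda^{-n}$. So $\psi$ is strictly increasing.

**Step 2: $\psi$ is continuous.** A *jump in $J$* means a left or right discontinuity of $\psi|_J$, the two sides of a point being counted separately. Intervals with disjoint interiors share no jumps. The sizes $d_1,d_2,\dots$ of all the jumps in $I$ have sum at most $\psi(1)$.

*Claim. If $T^nJ$ contains a jump of size $\delta$, then $J$ contains a jump of size at least $\delta R^n$.*

Suppose it is a left jump at $p$, the other case being symmetric. The set $U=\{x\in J:T^nx<p\}$ is a nonempty, proper, relatively open subset of $J$. By connectedness it has a limit point $t\in J\setminus U$. For $x\in U$ we have $T^nx<p\le T^nt$, so (3) gives
$$\lambda^n|\psi(t)-\psi(x)|\ge\psi(T^nt)-\psi(T^nx)\ge\delta .$$
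Letting $x\to t$ proves the claim.

Now suppose that $\psi$ has a jump. Since $T^rK=I$, the claim gives a jump in $K$, say of size $\delta>0$. By the claim again, every crossing of $K$ by $T^n$ contains a jump of size at least $\delta R^n$. Thus $c_n(K)\le\#\{k:d_k\ge\delta R^n\}$, and
$$\delta\,G_R(K)\le\sum_k\ \sum_{n:\ \delta R^n\le d_k}\delta R^n\le\sum_k\frac{d_k}{1-R}<\infty .$$
This contradicts the hypothesis.

**Step 3: the slope.** After multiplication by a constant, $\psi$ is a homeomorphism of $I$. By (3), the map $\psi T\psi^{-1}$ is $\lambda$-Lipschitz, and it is affine with slope $\pm\lambda$ on each interval of monotonicity. By (E1), $e^{h(T)}\le\lambda$. By (E2), $\lambda=\limsup c_n(K)^{1/n}\le e^{h(T)}$. ∎

## 3. Proof of Theorem 1

It remains only to recall the usual correspondence between paths and intervals.

**Lemma 3.** *Let $T$ be mixing with Markov partition $\mathcal P$, and let $K=j\in\mathcal P$. The crossings of $j$ by $T^n$ correspond bijectively to the paths $i_0\to\dots\to i_n=j$. The crossing $L$ of such a path satisfies $T^m(L^\circ)\subset i_m^\circ$ for $m\le n$, and $T^n$ is monotone on it. Moreover, for $i\in\mathcal P$ and $y\in j^\circ$,*
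$$c_n(i)=m_{ij}(n),\qquad c_n(I)=\sum_i m_{ij}(n)=\#T^{-n}(y).$$

*Proof.* Let $C$ be the complement of the union of the interiors of the laps. It is countable, so the endpoints of laps are dense in it. By the Markov property, no such endpoint is mapped into the interior of an element $k\in\mathcal P$. By continuity, no point of $C$ is.

Hence, for any interval $L\subset k$, the set $T^{-1}(L^\circ)$ consists of one open interval in each lap whose image contains $k$. Each of these is mapped homeomorphically onto $L^\circ$.

By induction, $T^{-n}(j^\circ)$ is a disjoint union of open intervals, one following each path of length $n$ to $j$, and each mapped homeomorphically onto $j^\circ$. Their closures are crossings. There are no others, because the interior of a crossing is a component of $T^{-n}(j^\circ)$. ∎

*Proof of Theorem 1.* Take $K=j$. By Lemma 3, recurrence says that $G_R(K)=\infty$. Theorem 2 gives a conjugate map whose derivative is $\pm e^{h(T)}$ outside the countable set $\psi(C)$. ∎

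## 4. The perturbation theorems

In this section all maps lie in $\mathcal{CPMM}$, but they need not be leo. We use intervals $K$ with the following property:
$$\text{for every interval $J$, we have $T^nJ\supset K$ for all large $n$.} \tag{M}$$
By mixing, (M) holds if $K\subset(0,1)$. It also holds if $K=j\in\mathcal P$. Indeed, a point of $j^\circ$ has three preimages under some iterate. By Lemma 3, $j$ then has three crossings by that iterate, and the middle one lies in $(0,1)$.

Suppose that $K$ and $K'$ satisfy (M), and choose $r$ with $T^rK\supset K'$ and $T^rK'\supset K$. Each crossing of $K$ by $T^n$ contains a crossing of $K'$ by $T^{n+r}$. Writing $c'$ for the counts relative to $K'$ and using (1), we get
$$c'_{n+r}(I)\ge c_n(I),\qquad c'_{n+2r}(K')\ge c_n(K).$$
So the radius $R=R_T$, recurrence, and the growth rate of $c_n(I)$ do not depend on $K$. In particular, they do not depend on the partition.

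### A criterion

For $k\in\mathcal W\subset\mathcal P$, let $E_k(z)$ be the sum of $z^{\text{length}}$ over the paths that end at $k$ and visit $\mathcal W$ only at their last vertex. The path of length zero is included. Decomposing paths at their first entry to $\mathcal W$ is an idea taken from [BB].

**Proposition 4.** *Let $T$ be recurrent. Let $\mathcal W\neq\emptyset$ consist of one element, or of elements lying in a common compact subinterval of $(0,1)$. If $E=\sup_{k\in\mathcal W}E_k(R_T)$ is finite, then $T$ is linearizable.*

*Proof.* Take $K=j\in\mathcal W$. By (M), some $T^rj$ contains every element of $\mathcal W$. Cut each path to $j$ at its first visit to $\mathcal W$. For $0<z<R_T$ this gives
$$G_z(I)=\sum_{k\in\mathcal W}E_k(z)G_z(k)\le E\,G_z(T^rj)\le Ez^{-r}G_z(j).$$
Both halves of $j$ eventually cover $j$, so $R_T<1$ as before. Step 1 now applies unchanged.

Step 2 excludes a jump at any $p\in(0,1)$, because some iterate of $j$ contains a neighbourhood of $p$. Redefine $\psi(0)$ and $\psi(1)$ by continuity. This does not affect (3) at points interior to laps, since these points and their images lie in $(0,1)$. Such points are dense, so (3) still holds everywhere. After an affine normalization of $\psi$, Step 3 applies. ∎

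Two of the theorems below have hypotheses stated in terms of entropy. For these we give a direct proof of [BB, Proposition 8].

**Lemma 5.** *For every $T\in\mathcal{CPMM}$, we have $R_T=e^{-h(T)}$.*

*Proof.* By (E2), it suffices to show that $e^{h(T)}\le1/R_T$. Take any $\varepsilon\in(0,1/3)$ so small that points within $\varepsilon$ of each other have images less than $1/3$ apart. Put $L=[\varepsilon,1-\varepsilon]$. Applying (M) to finitely many intervals, choose $r$ such that $T^rK\supset L$, and $T^mJ\supset K$ whenever $m\ge r$ and $|J|\ge\varepsilon$.

If $x<y$ are consecutive points of an $(n,\varepsilon)$-separated subset of $L$, then $T^{n+r}[x,y]\supset K$. So the size of such a subset is at most $1+c_{n+r}(L)\le 1+c_{n+2r}(K)=:s_n$.

Now sort the points of an arbitrary $(n,\varepsilon)$-separated set by the half of $I$ in which they start and by their first entry time $m$ into $L$. Put $m=n$ if there is no earlier entry. By the choice of $\varepsilon$, two points of one class lie in the same component of $I\setminus L$ at each time before $m$. Hence the class has at most $s_{n-m}$ points. The whole set has at most $2(s_0+\dots+s_n)$ points, and this bound has exponential growth rate $1/R_T$. ∎

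### Window perturbations

Let $S$ have Markov partition $\mathcal P$, and let $S$ be monotone on each element of $\mathcal W\subset\mathcal P$. A *window perturbation* of $S$ on $\mathcal W$ is a map $T\in\mathcal{CPMM}$ that agrees with $S$ outside the interiors of these elements and has $2k_j+1$ laps on each $j\in\mathcal W$, all with image $S(j)$. The *orders* $k_j\ge0$ are not all zero. The perturbation is *centralized* if $\bigcup\mathcal W$ lies in a compact subinterval of $(0,1)$.

The perturbation multiplies the number of edges leaving $j\in\mathcal W$ by $2k_j+1$. Thus $R_T\le R_S$, and the series $E_k$ are the same for $S$ and $T$. Let $n(i,j)=\min\{n\ge1:m_{ij}(n)>0\}$.

**Theorem 6** ([BB, Theorems 8–11]). *A window perturbation $T$ of $S$ on $\mathcal W$ is linearizable in each of the following cases.*

**(a)** *$\mathcal W=\{j\}$, the order $k$ is sufficiently large, and one of the following holds: $\sup_y\#S^{-1}(y)<\infty$; or $\sup_i n(j',i)/n(i,j')<\infty$ for some element $j'$ of some Markov partition of $S$.*

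**(b)** *$T$ is centralized and recurrent, $S$ is recurrent and linearizable, and only finitely many elements of $\mathcal W$ receive an edge from outside $\mathcal W$.*

**(c)** *$T$ is centralized and recurrent, $h(T)>h(S)$, and the transition matrix $M$ of $S$ is a bounded operator on $\ell^1(\mathcal P)$ with spectral radius $e^{h(S)}$.*

*Moreover, $h(T)>h(S)$ whenever $S$ is recurrent.*

*Proof.* In each case we verify the hypotheses of Proposition 4. For $K=j$, let $F^T(z)$ be the generating function of the first-return loops at $j$ in the graph of $T$, and similarly for $S$. Every loop is uniquely a concatenation of first-return loops, so
$$G^T_z(j)=\sum_{m\ge0}F^T(z)^m,\qquad G^S_z(j)=\sum_{m\ge0}F^S(z)^m. \tag{4}$$

(a) Under either hypothesis, the counts $c_n(I)$ for $S$ grow at most exponentially. Under the first, this follows from $c_n(I)=\#S^{-n}(y)$. Under the second, let the integer $q$ bound the supremum. Every path of length $n\ge1$ to $j'$ is the final segment of a loop at $j'$ of length $n+p$, with $1\le p\le qn$. By (E2), there are at most $qn\,e^{(q+1)nh(S)}$ such paths.

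Now take $K=j$, and fix $z_0>0$ with $G^S_{z_0}(I)<\infty$. Then $0<F^S(z_0)<\infty$. A first-return loop leaves $j$ exactly once, so $F^T=(2k+1)F^S$. For large $k$, the equation $F^T(z)=1$ therefore has a root in $(0,z_0]$. By (4), this root is $R_T$ and $T$ is recurrent. Finally, $E_j(R_T)\le G^S_{z_0}(I)<\infty$.

(b) Work in coordinates in which $S$ has constant slope $e^{h(S)}=1/R_S$. A path of length $n$ to $k$ corresponds to a crossing of length $R_S^n|k|$. The crossings of the paths counted by $E_k$ have disjoint interiors, because a point determines its first entry time. Hence $E_k(R_T)\le E_k(R_S)\le1/|k|$. For all but finitely many $k\in\mathcal W$ we have $E_k\equiv1$, so the supremum is finite.

(c) The column sums of $M^n$ are at most $\|M^n\|$, so $E_k(R_T)\le\sum_n\|M^n\|R_T^n$ for every $k$. This series converges by the spectral radius formula, since $R_T=e^{-h(T)}<e^{-h(S)}$.

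Finally, let $S$ be recurrent and choose $j$ with $k_j\ge1$. By (4), $F^S(R_S)\ge1$. Since $F^T\ge3F^S$, we have $F^T(z)\ge1$ for some $z<R_S$. By (4) again, $R_T<R_S$, and Lemma 5 gives $h(T)>h(S)$. ∎
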